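\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vol}{\operatorname{vol}}

\title{Un-reduction without forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37K05, 37K65, 70H33}
\keywords{Un-reduction, Routh reduction, flat connections, curve matching}

\begin{document}

\begin{abstract}
Un-reduction replaces the Euler--Lagrange equations on a quotient $\Sigma=Q/G$ by forced Euler--Lagrange equations on $Q$, all of whose solutions project to solutions on $\Sigma$. This paper determines when the force can be removed. For compact $G$, and for reversible or generic Lagrangians on $\Sigma$, an invariant Lagrangian with nondegenerate vertical part achieves this precisely when the bundle is flat. In the generic case the convex Lagrangians that do so, invariant or not, are shown to be local products. For geodesics of closed plane curves the force can be removed precisely when the rotation index is nonzero. This gives fully variational matching equations that control the parametrization along the whole trajectory.
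\end{abstract}

\maketitle

\section{Introduction}

Shape matching asks for a path between two unparametrized submanifolds that is critical for a given action. The space $\Sigma$ of shapes is the quotient of a space $Q$ of parametrized objects by a group $G$ of reparametrizations, and only $Q$ has convenient coordinates. One therefore looks for equations on $Q$ that reproduce the dynamics on $\Sigma$ and leave room to steer the parametrization. It is desirable that these equations again come from Hamilton's principle, since they then preserve an energy and a symplectic form.

\begin{problem}[Force-free un-reduction]\label{prob}
Given a bundle $\pi:Q\to\Sigma$ and a Lagrangian $\ell$ on $T\Sigma$, find a nondegenerate Lagrangian $L$ on $TQ$ such that \emph{every} solution of the Euler--Lagrange equations of $L$ projects to a solution of those of $\ell$.
\end{problem}

\noindent\textbf{Un-reduction and its forces.}
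Following an idea of Cotter and Holm \cite{CH}, Bruveris, Ellis, Gay-Balmaz and Holm \cite[Theorem 5.1]{BEGH} obtained the projection property at the price of an external force. Their Lagrangian is invariant and is the sum of a horizontal and a vertical part. The force cancels two terms in the reduced equations, which they call coupling distortion and curvature distortion. The construction was extended to field theories in \cite{ACH}. Garc\'ia-Tora\~no Andr\'es and Mestdag \cite{GM} described all invariant second-order equations with the projection property. They stress that the forces of \cite{BEGH} break the variational character of the equations.

The variational lifts in the literature give up a different requirement. Hajd\'u and Mestdag \cite{HM} show when the solutions with zero vertical momentum project to solutions on the base, and point out that this says nothing about the others. Goodman and Colombo \cite{GC} use a degenerate Lagrangian on a Lie group, which leaves the vertical motion undetermined. Local criteria for a given second-order system to project are found in \cite{KT,SPC}.

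The closest precedent for our results is a theorem of Vilms \cite{Vi}. A Riemannian submersion maps all geodesics to geodesics exactly when its fibres are totally geodesic and its horizontal distribution is integrable. This leaves open whether a Lagrangian that is not quadratic in the velocities, or not invariant, could absorb the curvature. Example \ref{ex:hopf} shows that this can happen.

\medskip\noindent\textbf{A simplified problem.}
Let $G=S^1$ and let $L$ be invariant. Fixing the momentum $\mu$ gives a local Lagrangian $R(x,v,\mu)$ on the base, and Problem \ref{prob} asks that all these Lagrangians have the same solutions. Then $\zeta=-\partial_\mu R|_{\mu=0}$ is a further, possibly degenerate, Lagrangian for the equations of $\ell$. If these equations are reversible, the magnetic field of $\zeta$ at zero velocity must vanish. That magnetic field is the curvature of a connection on $Q$. We extend this argument to nonabelian groups, to Lagrangians without symmetry and to spaces of curves.

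\medskip\noindent\textbf{The purpose of this paper.}
With the nondegeneracy conditions of \S\ref{sec:geom}, we prove the following.
\begin{enumerate}
\item Let $G$ be compact and let $\ell$ be reversible or generic. Problem \ref{prob} has an invariant solution if and only if $Q$ has a flat connection (Theorem \ref{thm:main}). For arbitrary $\ell$, Theorem \ref{thm:crit} gives an exact criterion near zero momentum.
\item For generic convex $\ell$ and compact connected fibres, every convex solution is locally a product, with no symmetry assumed (Theorem \ref{thm:split}). For geodesic problems, a nonzero real characteristic class rules out all convex solutions (Theorem \ref{thm:top}).
\item For closed plane curves of nonzero rotation index, which include the simple curves of \cite{BEGH}, an explicit Lagrangian solves Problem \ref{prob}. Every shape trajectory lifts for its whole lifetime. For rotation index zero, and for unknotted space curves, reversible problems have no invariant solution (Theorem \ref{thm:curves}).
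\end{enumerate}

After collecting the geometric tools in \S\ref{sec:geom}, we derive the projected equations in \S\ref{sec:routh}. In \S\ref{sec:dist} we extend the un-reduction theorem to Lagrangians that do not decouple, and analyse the force it requires. The main theorems are proved in \S\ref{sec:main} and applied to curves in \S\ref{sec:curves}.

\section{Review of geometric tools}\label{sec:geom}

All maps are smooth, and until \S\ref{sec:curves} all manifolds have finite dimension. Let $\pi:Q\to\Sigma$ be a fibre bundle with fibre $Y$ over a connected base of dimension $n$. In a local trivialization we use coordinates $(x^i,y^\alpha)$ and velocities $(v^i,w^\alpha)$. Variables in subscripts denote partial derivatives, $\partial_i=\partial/\partial x^i$, and repeated indices are summed.

A Lagrangian is \emph{regular} if its velocity Hessian is invertible, and \emph{convex} if this Hessian is positive definite. Its \emph{solutions} are those of its Euler--Lagrange equations. We fix a regular Lagrangian $\ell$ on $T\Sigma$, write its equations as $\ddot x=f(x,\dot x)$, and put
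\[
\Gamma=v^i\partial_{x^i}+f^i\partial_{v^i}.
\]
We call $\ell$ \emph{reversible} if $f(x,-v)=f(x,v)$. This covers all geodesic problems, with or without a potential.

A Lagrangian $L$ on $TQ$ is \emph{vertically regular} if $w\mapsto\eta=L_w$ is a diffeomorphism $T_yY\to T_y^*Y$ for all $(x,v,y)$. This is the usual hypothesis of Routh reduction. We call $L$ \emph{admissible} if it is regular and vertically regular. Every convex Lagrangian with superlinear growth in $w$ is admissible. A \emph{force-free un-reduction} of $\ell$ is an admissible Lagrangian all of whose solutions project to solutions of $\ell$.

\subsection{Splittings and connections}
Let $Q$ be a principal right $G$-bundle, so that $Y=G$. We trivialize $\dot g$ and $\eta$ by right translation, obtaining $\xi=\dot gg^{-1}\in\mg$ and $\mu\in\mg^*$. A \emph{splitting}, as in \cite{HM}, is an equivariant and possibly nonlinear lift of tangent vectors from $\Sigma$ to $Q$. Locally it reads $\xi=\zeta(x,v)$. Principal connections are the linear splittings $\zeta=A_i(x)v^i$. Up to a sign convention, their curvature is
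\[
B_{ij}=\partial_iA_j-\partial_jA_i-[A_i,A_j].
\]
The $v$-derivative of any splitting at $v=0$ is a principal connection. We define
\begin{equation}\label{eq:D}
\cD_i\zeta=\Gamma(\zeta_{v^i})-\zeta_{x^i}-[\zeta,\zeta_{v^i}],
\end{equation}
and call $\zeta$ \emph{stationary} if $\cD\zeta=0$ in every local trivialization. For a connection, $\cD_i\zeta=v^jB_{ji}$.

\subsection{Rigid Lagrangians}
A generic system has essentially one Lagrangian, as is well known from the inverse problem of the calculus of variations \cite{Do,He}. We prove the version of this fact that we need.

Along the solution with initial velocity $u\in T\Sigma$, Jacobi fields satisfy $\ddot J=f_v\dot J+f_xJ$. Let $\dot C=\frac12f_vC$ with $C(0)=I$. The substitution $J=Cj$ gives
\[
\ddot j=-\Phi(t)j,\qquad \Phi=C^{-1}(\ddot C-f_v\dot C-f_xC).
\]

\begin{lem}\label{lem:helm}
Let $\varpi$ be a skew form on the space of Jacobi fields. Suppose that, for every small $t$, it vanishes on pairs of fields that are zero at time $t$. Then there is a matrix $S$ such that
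\[
\varpi(J_1,J_2)=J_1(0)^TS\dot J_2(0)\quad\text{whenever }J_2(0)=0,
\]
and the matrices $S$, $S\Phi(0)$ and $S\dot\Phi(0)$ are symmetric.
\end{lem}

\begin{proof}
In terms of the data at time $t$,
\[
\varpi(J_1,J_2)=j_1^TN(t)j_2+j_1^TS(t)\dot j_2-j_2^TS(t)\dot j_1
\]
with $N$ skew. The time derivative of this expression vanishes. The terms in $(\dot j_1,\dot j_2)$ give $S=S^T$. The terms in $(j_1,\dot j_2)$ give $N+\dot S=0$, so $N=\dot S=0$. The terms in $(j_1,j_2)$ then show that $S\Phi(t)$ is symmetric for all small $t$.
\end{proof}

The lemma applies to the symplectic form $dx^i\wedge d\ell_{v^i}$, with $S=\ell_{vv}$. We call $u$ \emph{rigid} if, in some chart, the multiples of $\ell_{vv}$ are the only matrices $S$ for which $S$, $S\Phi(0)$ and $S\dot\Phi(0)$ are symmetric. We call $\ell$ \emph{rigid} if $n\ge2$ and the rigid vectors are dense in $T\Sigma$.

\begin{lem}
For $n\ge2$, the rigid Lagrangians contain a residual subset of the regular Lagrangians in the Whitney $C^\infty$ topology.
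\end{lem}

\begin{proof}
Fix $u\neq0$ and a chart in which $x=0$ and $\sum_jv^j\ne0$ at $u$. Rigidity of $u$ in this chart means that one of finitely many minors is nonzero. The minors are polynomials in $1/\det\ell_{vv}$ and a fixed finite jet of $\ell$ at $u$.

They do not all vanish identically. Indeed, for
\[
\ell=\tfrac12|v|^2-\tfrac12\sum_jj\,(x^j)^2-\tfrac16\Big(\sum_jx^j\Big)^3
\]
we have $\Phi(0)=\operatorname{diag}(1,\dots,n)$, and all entries of $\dot\Phi(0)$ equal $\sum_jv^j$. Only scalar matrices commute with both. Rigidity of $u$ in this chart is therefore an open and dense condition on $\ell$. Now intersect over a countable dense set of vectors $u$.
\end{proof}

\section{Routh reduction with a force field}\label{sec:routh}

Let $L$ be vertically regular. No invariance is assumed. We take $(x,v,y,\eta)$ as coordinates on $TQ$ and form the Routhian
\[
R(x,v,y,\eta)=L-\eta_\alpha w^\alpha .
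\]
It satisfies $R_x=L_x$, $R_v=L_v$, $R_y=L_y$ and $R_\eta=-w$. Hence
\begin{equation}\label{eq:hess}
R_{\eta\eta}=-L_{ww}^{-1},\qquad R_{vv}=L_{vv}-L_{vw}L_{ww}^{-1}L_{wv},
\end{equation}
and $L$ is regular exactly where $R_{vv}$ is invertible. The variable $\eta$ is intrinsically a covector on the fibre. A change of trivialization alters $R$ by a term linear in $v$, so $R_{vv}$ and $R|_{v=0}$ are intrinsic. The Lagrangian two-form is
\begin{equation}\label{eq:omega}
\omega_L=dx^i\wedge dR_{v^i}+dy^\alpha\wedge d\eta_\alpha .
\end{equation}

With a force $F=F_i\,dx^i+F_\alpha\,dy^\alpha$, the Euler--Lagrange equations become
\[
\dot y^\alpha=-R_{\eta_\alpha},\qquad
\dot\eta_\alpha=R_{y^\alpha}+F_\alpha,\qquad
\frac{d}{dt}R_{v^i}=R_{x^i}+F_i .
\]
Write $\{\phi,\psi\}=\phi_{y^\alpha}\psi_{\eta_\alpha}-\phi_{\eta_\alpha}\psi_{y^\alpha}$, and let $\Gamma$ act at fixed $(y,\eta)$. Substituting the first two equations into the third gives
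\begin{equation}\label{eq:proj}
R_{v^iv^j}\,(\dot v^j-f^j)+\Delta_i=F^h_i,
\end{equation}
where
\begin{equation}\label{eq:Delta}
\Delta_i=\Gamma(R_{v^i})-R_{x^i}+\{R,R_{v^i}\},\qquad
F^h_i=F_i-R_{v^i\eta_\alpha}F_\alpha .
\end{equation}
Here $F^h_i$ is the value of $F$ on the lift of $\partial_i$ that is orthogonal to the fibre for the Hessian of $L$.

If $Q$ is principal and $L$ is invariant, then $R$ depends only on $(x,v,\mu)$. On such functions the bracket is the Lie--Poisson bracket $\{\phi,\psi\}=\langle\mu,[\phi_\mu,\psi_\mu]\rangle$.

\section{Distortions for a general Lagrangian}\label{sec:dist}

We call $\Delta$ the \emph{distortion} of $L$ relative to $\ell$. It replaces the sum of the coupling and curvature distortions of \cite{BEGH}. An admissible Lagrangian has a solution through every point of $TQ$, so \eqref{eq:proj} proves the following.

\begin{thm}[Un-reduction without decoupling]\label{thm:forced}
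Let $L$ be admissible. All solutions of its Euler--Lagrange equations with force $F$ project to solutions of $\ell$ if and only if $F^h=\Delta$. The components $F_\alpha$ are arbitrary. In particular, $L$ is a force-free un-reduction if and only if $\Delta=0$.
\end{thm}

\subsection{Curvature distortion}
For an invariant $L$, the vectors of zero momentum define a splitting $\zeta=-R_\mu|_{\mu=0}$.

\begin{prop}\label{prop:curv}
Let $L$ be invariant and vertically regular. Then
\begin{equation}\label{eq:lin}
\Delta_i=\Delta_i|_{\mu=0}-\langle\mu,\cD_i\zeta\rangle+O(|\mu|^2).
\end{equation}
If $\ell$ is reversible, the curvature of the connection $A_i=\zeta_{v^i}(x,0)$ is given by
\begin{equation}\label{eq:skew}
2B_{ji}=\big(\partial_{v^j}\cD_i\zeta-\partial_{v^i}\cD_j\zeta\big)\big|_{v=0}.
\end{equation}
\end{prop}

\begin{proof}
Insert $R=R|_{\mu=0}-\langle\mu,\zeta\rangle+O(|\mu|^2)$ in \eqref{eq:Delta}. Since
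$\{R,R_{v^i}\}=\langle\mu,[\zeta,\zeta_{v^i}]\rangle+O(|\mu|^2)$, we obtain \eqref{eq:lin}. Next,
\[
\partial_{v^j}\cD_i\zeta=\Gamma(\zeta_{v^iv^j})-[\zeta,\zeta_{v^iv^j}]+f^k_{v^j}\zeta_{v^iv^k}
+\zeta_{v^ix^j}-\zeta_{v^jx^i}-[\zeta_{v^j},\zeta_{v^i}].
\]
The first two terms are symmetric in $i,j$. The third vanishes at $v=0$ by reversibility. The last three add up to $B_{ji}$ at $v=0$.
\end{proof}

\begin{rema}
Let $\ell$ be reversible. Whichever admissible invariant Lagrangian and vertical force one chooses, the skew part of $\partial_\mu\partial_vF^h$ at $v=0$, $\mu=0$ is, up to sign, the curvature of a connection. On a circle bundle of degree $N$ over a closed oriented surface, its integral therefore has modulus $2\pi|N|$.
\end{rema}

\subsection{Vanishing distortion over a rigid base}
Given functions $a_i(x,y,\eta)$, we write
\[
D_i=\partial_i+\{a_i,\cdot\,\},\qquad K_{ij}=\partial_ia_j-\partial_ja_i+\{a_i,a_j\}.
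\]

\begin{prop}\label{prop:rigid}
Let $\ell$ be rigid and let $L$ be a force-free un-reduction of $\ell$. In each local trivialization
\begin{equation}\label{eq:normal}
R=m\,\ell+a_iv^i-E,
\end{equation}
where $m$, $a_i$ and $E$ are functions of $(x,y,\eta)$ satisfying
\begin{equation}\label{eq:system}
K_{ij}=0,\qquad D_im=0,\qquad D_iE=0,\qquad \{E,m\}=0 .
\end{equation}
The function $m$ does not depend on the trivialization.
\end{prop}

\begin{proof}
Let $\mathcal V=\{dx=dv=0\}$ be the kernel of the differential of $T\pi$. The flow of $L$ preserves $\omega_L$. It also preserves $\mathcal V$, because it covers the flow of $\ell$. By \eqref{eq:omega}, $\omega_L$ is nondegenerate on $\mathcal V$. The symplectic complement $\mathcal V^\perp$ is therefore invariant and projects isomorphically onto the tangent spaces of $T\Sigma$.

Along any solution, $\omega_L|_{\mathcal V^\perp}$ thus defines a skew form on the Jacobi fields of the projected solution. By \eqref{eq:omega}, the vectors $\partial_{v^j}$ lie in $\mathcal V^\perp$, and $\omega_L(\,\cdot\,,\partial_{v^j})=R_{v^iv^j}dx^i$. So Lemma \ref{lem:helm} applies with $S=R_{vv}$. Hence $R_{vv}=m\,\ell_{vv}$ over the rigid vectors. By continuity this holds everywhere, with $m=\frac1n\operatorname{tr}(\ell_{vv}^{-1}R_{vv})$.

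The symmetry of third derivatives gives $m_{v^k}\ell_{v^iv^j}=m_{v^j}\ell_{v^iv^k}$. Contracting over $i,j$ with $\ell_{vv}^{-1}$ yields $(n-1)m_{v^k}=0$. Thus $R-m\ell$ is affine in $v$, which is \eqref{eq:normal}.

Substitute \eqref{eq:normal} in \eqref{eq:Delta} and use $\Gamma(\ell_{v^i})=\ell_{x^i}$. The result is
\[
0=\Delta_i=\big(v^jD_jm-\{E,m\}\big)\ell_{v^i}-\ell\,D_im+v^jK_{ji}+D_iE .
\]
Differentiating with respect to $v^k$ gives
\[
0=\big(v^jD_jm-\{E,m\}\big)\ell_{v^iv^k}+\big(\ell_{v^i}D_km-\ell_{v^k}D_im\big)+K_{ki}.
\]
The part symmetric in $i,k$ shows that $D_jm=0$ and $\{E,m\}=0$. The skew part then gives $K=0$, and the preceding equation gives $D_iE=0$.
\end{proof}

\section{Un-reduction without forces}\label{sec:main}

\subsection{The force-free un-reduction theorem}
Let $Q$ be a principal $G$-bundle. For the constructions in this subsection we need an $\operatorname{Ad}_G$-invariant nondegenerate symmetric bilinear form $\gamma$ on $\mg$. Such a form exists if $G$ is compact, abelian or semisimple. The obstructions hold for every $G$.

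Given a splitting $\zeta$, consider
\begin{equation}\label{eq:Lzeta}
L=\ell+\tfrac12\gamma(\xi-\zeta,\xi-\zeta).
\end{equation}
This is globally defined, because $\xi-\zeta$ transforms by the adjoint action. Its Routhian is $R=\ell-\langle\mu,\zeta\rangle-\frac12\gamma^{-1}(\mu,\mu)$. The last term is a Casimir function, so
\[
\Delta_i=-\langle\mu,\cD_i\zeta\rangle,\qquad R_{vv}=\ell_{vv}-\langle\mu,\zeta_{vv}\rangle
\]
hold exactly. If $\zeta$ is stationary, then $\Delta=0$. By \eqref{eq:proj}, solutions then project wherever $R_{vv}$ is invertible, in particular near $\mu=0$.

Conversely, let $L$ be invariant and vertically regular. Suppose that near $\mu=0$ it is regular and its solutions project. Then $\Delta=0$ there by \eqref{eq:proj}, and \eqref{eq:lin} shows that its splitting is stationary. We have proved the following criterion.

\begin{thm}\label{thm:crit}
Suppose that $\gamma$ exists. For any regular $\ell$ the following are equivalent.
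\begin{enumerate}
\item There is an invariant, vertically regular Lagrangian which, on some neighbourhood of $\{\mu=0\}$, is regular and has only solutions that project to solutions of $\ell$.
\item The bundle $Q$ has a stationary splitting.
\end{enumerate}
\end{thm}

For reversible and for generic Lagrangians, the answer depends only on the bundle.

\begin{thm}[Force-free un-reduction]\label{thm:main}\leavevmode
\begin{enumerate}
\item If $\ell$ is reversible or rigid and has an invariant force-free un-reduction, then $Q$ has a flat principal connection.
\item If $\gamma$ exists and $\cA$ is a flat connection form, then
\[
L=\ell+\tfrac12\gamma\big(\cA(\dot q),\cA(\dot q)\big)
\]
is an invariant force-free un-reduction of every regular $\ell$. Its solutions are exactly the curves $q^h(t)\exp(t\nu)$, where $q^h$ is a horizontal lift of a solution of $\ell$ and $\nu\in\mg$.
\end{enumerate}
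\end{thm}

\begin{proof}
(1) If $\ell$ is reversible, then $\Delta=0$ gives $\cD\zeta=0$ by \eqref{eq:lin}, and hence $B=0$ by \eqref{eq:skew}.

If $\ell$ is rigid, the functions in \eqref{eq:normal} are invariant, so they depend only on $(x,\mu)$. Taking $\mu$-derivatives at $\mu=0$, we find
\[
\zeta+m_\mu\ell=A_iv^i+E_\mu,\qquad A_i=-(a_i)_\mu .
\]
Since $m$ is intrinsic, $m_\mu$ is a section of the adjoint bundle, and the left side is a global splitting. Its linear part $A$ is therefore a principal connection. The term of $K_{ij}$ that is linear in $\mu$ equals $-\langle\mu,B_{ij}\rangle$. By \eqref{eq:system}, $A$ is flat.

(2) Trivialize by local horizontal sections. Then $L=\ell+\frac12\gamma(\xi,\xi)$, which is admissible. Its equations are those of $\ell$ together with $\dot\xi=0$.
\end{proof}

In particular, every solution of $\ell$ lifts, with any compatible initial data and for its whole lifetime. For the forced equations of \cite{BEGH}, lifting is conditional on solving the vertical equation.

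\subsection{Lagrangians without symmetry}
We now ask whether giving up invariance helps. Over a rigid base the convex solutions can be classified completely, on bundles that need not be principal.

\begin{thm}[Splitting]\label{thm:split}
Let the fibre $Y$ be compact and connected, and let $\ell$ be rigid and convex. For every convex force-free un-reduction $L$ there are a constant $m>0$ and local trivializations covering $\Sigma$ in which
\begin{equation}\label{eq:product}
L=m\,\ell(x,v)+\ell^Y(y,w)+\frac{d}{dt}\chi(x,y).
\end{equation}
Such an $L$ exists if and only if $Q$ has a flat Ehresmann connection whose parallel transport preserves a Riemannian metric on the fibres.
\end{thm}

\begin{proof}
We use Proposition \ref{prop:rigid}. By \eqref{eq:hess}, both $R_{vv}$ and $-R_{\eta\eta}$ are positive definite. Thus $m>0$, and
\begin{equation}\label{eq:convex}
E_{\eta\eta}-\ell(x,v)\,m_{\eta\eta}-v^i(a_i)_{\eta\eta}>0\qquad\text{for all }v .
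\end{equation}
Add these inequalities for $v$ and $-v$. Since $\ell(x,v)+\ell(x,-v)$ is unbounded above, it follows that $m_{\eta\eta}\le0$. A positive concave function on a vector space is constant, so $m_\eta=0$. Now \eqref{eq:convex} forces $(a_i)_{\eta\eta}=0$.

The relation $\{E,m\}=0$ reduces to $E_{\eta_\alpha}m_{y^\alpha}=0$. At $v=0$ we have $E_\eta=w$, which takes all values, so $m_y=0$. Then $D_im=0$ gives $\partial_im=0$. Hence $m$ is constant.

Write $a_i=b_i(x,y)-A_i^\alpha(x,y)\eta_\alpha$. The fields $X_i=\partial_i+A_i^\alpha\partial_{y^\alpha}$ span the Hessian-orthogonal complement of the fibres at every velocity. They therefore define a global Ehresmann connection. The term of $K_{ij}$ that is linear in $\eta$ is $-\langle\eta,[X_i,X_j]\rangle$, so this connection is flat. Since $Y$ is compact, over any ball we may choose the trivialization so that $A=0$.

In that trivialization $K=0$ reads $\partial_ib_j=\partial_jb_i$. Thus $b_i=\partial_i\chi$ for a function $\chi(x,y)$. The Lagrangian $L-\dot\chi$ is again a force-free un-reduction, and it has $a_i=0$. By \eqref{eq:system} its function $E$ does not depend on $x$. Undoing the Legendre transform gives \eqref{eq:product}.

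The fibre metric $L_{ww}|_{v=w=0}=\ell^Y_{ww}(y,0)$ is independent of $x$, so it is parallel. Conversely, given a flat connection and a parallel fibre metric, add to $\ell$ the kinetic energy of the vertical part of the velocity. The result is locally a product, and is a convex force-free un-reduction.
\end{proof}

For geodesic problems we obtain a topological obstruction.

\begin{thm}\label{thm:top}
Let $Q$ be a principal bundle with compact group $G$, and let $\ell$ be the kinetic energy of a Riemannian metric. Suppose that $\ell$ has a convex force-free un-reduction, invariant or not. Then:
\begin{enumerate}
\item the pullback of $Q$ to the universal cover $\tilde\Sigma$ is trivial;
\item all real characteristic classes of $Q$ of positive degree vanish.
\end{enumerate}
In particular, $Q$ is flat if $\Sigma$ is simply connected or $G$ is a torus.
\end{thm}

\begin{proof}
On the vertical bundle $VQ=\{v=0\}$ put $a_i=R_{v^i}$ and $E=-R$. Let
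\[
\Omega=\omega_L|_{VQ}=dx^i\wedge da_i+dy^\alpha\wedge d\eta_\alpha .
\]
Both $f$ and $f_v$ vanish at $v=0$. Computing as in Proposition \ref{prop:curv}, we find at $v=0$
\[
\Delta_i=D_iE,\qquad \partial_{v^j}\Delta_i-\partial_{v^i}\Delta_j=2K_{ji},\qquad
\Omega(D_i,\cdot\,)=K_{ji}\,dx^j .
\]
Since $\Delta=0$, the fields $D_i$ annihilate $E$ and span the kernel of $\Omega$. As $\Omega$ is closed, they define a flat connection on $p:VQ\to\Sigma$.

By convexity, $E\ge\eta_\alpha w^\alpha-L(x,0,y,w)$ for every $w$. Hence $E$ is proper over compact subsets of $\Sigma$, and horizontal lifts of paths exist. There is therefore a horizontal map $\tilde\Sigma\to VQ$ over $\Sigma$. Its projection to $Q$ is a section of the pullback bundle, which proves (1).

For (2), let $d=\dim G$. The $(2d+1)$-form $dE\wedge\Omega^d$ vanishes, because it is annihilated by a distribution of codimension $2d$. So $\Theta=\beta(E)\,\Omega^d$ is closed for every compactly supported function $\beta\ge0$, and its support is proper over $\Sigma$. Its fibre integral $p_*\Theta$ is a closed function, hence a constant. We choose $\beta$ so that this constant is $1$.

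Let $\sigma$ be a closed form on $\Sigma$ with $p^*\sigma=d\lambda$. Then
\[
\sigma=p_*(p^*\sigma\wedge\Theta)=\pm\,d\,p_*(\lambda\wedge\Theta).
\]
Thus $p^*$ is injective on de Rham cohomology, and so is $\pi^*$. Characteristic classes of positive degree pull back to zero on $Q$, so they vanish.

Finally, if $G$ is a torus, the curvature of any connection is exact. Subtracting a primitive gives a flat connection.
\end{proof}

\subsection{The role of the hypotheses}

\begin{example}[Some condition on $\ell$ is needed]\label{ex:hopf}
Let $\cA$ be a connection form on a circle bundle $q\mapsto b$ over a Riemannian manifold. Put $u=\frac12|\dot b|^2+\cA(\dot q)$. The Lagrangian $e^u$ is convex, and its momentum is $e^u$. So $u$ is constant along solutions, and the equations reduce to those of the Lagrangian $u$. The solutions are thus the curves for which $u$ is constant and $b$ moves with unit charge in the magnetic field $d\cA$.

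Take two Hopf bundles $S^3\to S^2$, with corresponding functions $u_1$ and $u_2$. Let $S^1$ act antidiagonally on $Q=S^3\times S^3$. The quotient $\Sigma$ is a circle bundle over $S^2\times S^2$ with connection form $\cA_1+\cA_2$. Set
\[
\ell=e^{u_1+u_2},\qquad L=e^{u_1}+e^{u_2}.
\]
Both are convex. The Lagrangian $L$ is invariant, and it is admissible because its momentum is $e^{u_1}-e^{u_2}$. By the description above, all solutions of $L$ project to solutions of $\ell$. Yet the bundle is not flat: $Q$ and $\Sigma$ are simply connected, so a flat connection would make $Q$ equal to $\Sigma\times S^1$.
\end{example}

\begin{example}[Vertical regularity is needed]
Let $Q$ be any principal $T^2$-bundle over the flat torus, with connection form $(\cA_1,\cA_2)$. The invariant Lagrangian $L=v^1\cA_1(\dot q)+v^2\cA_2(\dot q)$ is regular, and its conserved momentum is $(v^1,v^2)$. All its solutions project to geodesics, whatever the Chern classes of $Q$.
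\end{example}

The Lagrangians of Example \ref{ex:hopf} are not superlinear. We do not know whether Theorem \ref{thm:main}(1) holds for all convex superlinear $\ell$ and $L$. For those $\ell$ that are neither reversible nor rigid, we have only the criterion of Theorem \ref{thm:crit}.

\section{Closed curve matching}\label{sec:curves}

\subsection{Geometric setup}
Let $S^1=\R/\Z$ and $G=\operatorname{Diff}^+(S^1)$. Let $Q_k$ be the space of immersions $c:S^1\to\R^2$ of rotation index $k$ that are fixed by no nontrivial element of $G$. It is a principal $G$-bundle over a Fr\'echet manifold $\Sigma_k$ \cite{CMM}. The positively oriented simple curves form an invariant open subset of $Q_1$.

As in \cite{BEGH}, we write $\vol=|c_\theta|\,d\theta$ and $D_\theta=|c_\theta|^{-1}\partial_\theta$. The length is $l$ and the curvature is $\kappa$. We write $c_t=hn+s\tau$ in the frame of unit normal and tangent vectors.

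In infinite dimensions a differential equation need not have solutions, so we phrase Problem \ref{prob} in terms of vector fields. An \emph{Euler--Lagrange field} is a smooth second-order vector field along which the Euler--Lagrange equations hold identically. We assume that $\ell$ has one, denoted by $\Gamma$. This holds for every weak Riemannian metric with a smooth geodesic spray, including the curvature-weighted metric of \cite{BEGH}. Such fields are reversible.

In this section an \emph{invariant force-free un-reduction} is an invariant Lagrangian $L$ with the following two properties.
\begin{enumerate}
\item It has an Euler--Lagrange field that is $T\pi$-related to $\Gamma$.
\item There is a smooth splitting $\zeta$ along which the momentum vanishes and the vertical Hessian $\mathbb I$ is weakly nondegenerate.
\end{enumerate}
The second property holds for any invariant weak Riemannian metric with a smooth horizontal projection. The next lemma avoids the Legendre transform, and it applies equally to space curves.

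\begin{lem}\label{lem:frechet}
If $\ell$ is reversible and has an invariant force-free un-reduction, then the bundle has a flat principal connection.
\end{lem}

\begin{proof}
Work in a local trivialization at $g=e$. An index $i$ now stands for a fixed direction in the model space of the base. Put $\sigma=\xi-\zeta$ and write $L=\lambda(x,v,\sigma)$. Then $\mu=\lambda_\sigma$ vanishes identically on $\{\sigma=0\}$. The Euler--Lagrange equations are
\[
\langle\dot\mu,\nu\rangle=-\langle\mu,[\xi,\nu]\rangle\quad(\nu\in\mg),\qquad
\frac{d}{dt}\big(\lambda_{v^i}-\langle\mu,\zeta_{v^i}\rangle\big)=\lambda_{x^i}-\langle\mu,\zeta_{x^i}\rangle .
\]
At $\sigma=0$ the first equation gives $\mathbb I\dot\sigma=0$, so $\dot\sigma=0$ there. Since $\dot v=f$, the two equations combine to
\[
\Gamma(\lambda_{v^i})-\lambda_{x^i}+\langle\lambda_{v^i\sigma},\dot\sigma\rangle
=\big\langle\mu,\;\cD_i\zeta-[\sigma,\zeta_{v^i}]\big\rangle .
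\]
Replace $\sigma$ by $\varepsilon\sigma$ and differentiate at $\varepsilon=0$. The first two terms on the left contribute nothing, because $\lambda_\sigma$ vanishes on $\{\sigma=0\}$. The third contributes nothing, because both of its factors vanish there. Hence $\mathbb I(\sigma,\cD_i\zeta)=0$ for all $\sigma$, so $\cD\zeta=0$. The derivation of \eqref{eq:skew} uses only differentiation, and it now gives $B=0$.
\end{proof}

\subsection{Derivation of the un-reduction Lagrangian}
Let $k\ne0$, and let $\alpha$ be a continuous tangent angle of $c$, so that $\alpha(\theta+1)=\alpha(\theta)+2\pi k$. Define $\psi=\psi_c$ by
\begin{equation}\label{eq:psi}
\psi_\theta=\frac{|c_\theta|}{l},\qquad \int_0^1(\alpha-2\pi k\psi)\,\psi_\theta\,d\theta=0 .
\end{equation}
Normalizations by the average tangent angle are used in \cite{MM,KoM} to find the homotopy types of spaces of curves. Those papers also establish the topological difference between $k\neq0$ and $k=0$ that underlies Theorem \ref{thm:curves}.

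\begin{lem}\label{lem:flat}
The maps $c\mapsto(\pi(c),\psi_c)$ are local trivializations of $Q_k$, and their transition functions are constant rotations. Along a path of curves, $l\psi_t=s-s_h$, where $s_h$ is the unique solution of
\begin{equation}\label{eq:sh}
D_\theta s_h=\kappa h-\frac1l\int\kappa h\,\vol,\qquad \int\kappa\,s_h\,\vol=0 .
\end{equation}
\end{lem}

\begin{proof}
The first condition in \eqref{eq:psi} determines an element of $G$ up to an additive constant. The second fixes the constant, since $k\neq0$. Adding $2\pi$ to $\alpha$ adds $1/k$ to $\psi$. Both conditions are invariant under reparametrization, so $\psi_{c\circ g}=\psi_c\circ g$ modulo $\frac1k\Z$. This proves the first claim.

We use $\partial_t|c_\theta|=(D_\theta s-\kappa h)|c_\theta|$ and $\alpha_t=D_\theta h+\kappa s$. Differentiating the first condition gives
\[
D_\theta(l\psi_t)=D_\theta s-\kappa h+\frac1l\int\kappa h\,\vol .
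\]
Differentiating the second and integrating by parts gives
\[
0=\int_0^1(\alpha_t\psi_\theta-\alpha_\theta\psi_t)\,d\theta=\frac1l\int\kappa\,(s-l\psi_t)\,\vol .
\]
So $s-l\psi_t$ solves \eqref{eq:sh}. The solution is unique because $\int\kappa\,\vol=2\pi k\ne0$.
\end{proof}

The first equation in \eqref{eq:sh} is the uniform parametrization condition of \cite[\S6.3.2]{BEGH}; see also \cite{BH}. The second chooses its constant of integration so that $s=s_h$ defines a flat connection, invariant under Euclidean motions. With $r=s-s_h$, we set
\begin{equation}\label{eq:Lcurve}
L=\ell+L^v,\qquad
L^v=\frac12\int\Big(\frac{r^2}{l^3}+\frac{2(D_\theta r)^2}{l}+l\,(D_\theta^2r)^2\Big)\vol .
\end{equation}

\begin{thm}\label{thm:curves}\leavevmode
\begin{enumerate}
\item For $k\ne0$, the Lagrangian \eqref{eq:Lcurve} is an invariant force-free un-reduction of $\ell$ on $Q_k$. For any compatible initial position and velocity, each solution of $\ell$ lifts to a unique solution of $L$ on the same time interval.
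\item If $\ell$ is reversible, it has no invariant force-free un-reduction on $Q_0$. The same holds on the space of unknotted embeddings $S^1\to\R^d$ with $d\geq3$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) In the trivializations of Lemma \ref{lem:flat} we have $\xi=\psi_t\circ\psi^{-1}$. The substitution $z=\psi(\theta)$ gives $\xi=r/l$, $dz=\vol/l$ and $\partial_z=lD_\theta$. Therefore
\[
L^v=\frac12\int_0^1\big(\xi^2+2\xi_z^2+\xi_{zz}^2\big)\,dz .
\]
This is the kinetic energy of the right-invariant $H^2$ metric on $G$, and it does not depend on the point of $\Sigma_k$. The equations of $L$ thus consist of those of $\ell$ and the geodesic equation of this metric, with no coupling. The second defining property holds with $\zeta=0$. The $H^2$ metric has a smooth spray, and by \cite{EK} every smooth initial datum has a unique geodesic, defined for all time. This proves (1).

(2) Suppose that an un-reduction exists. Lemma \ref{lem:frechet} gives a flat connection. Since $G$ is a regular Lie group, the pullback of the bundle to any simply connected manifold has a horizontal section \cite[\S39]{KrM}.

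In the case of space curves, pull back along the map that sends $p\in S^2\subset\R^3$ to the oriented unit circle orthogonal to $p$. A section $c_p$ gives a unit tangent field $p\mapsto c_p(0)$ on $S^2$, which is impossible.

In the case of $Q_0$, define for $z\in\mathbb C$
\[
\alpha_z(\theta)=5\operatorname{Re}(ze^{2\pi i\theta})+5(1-|z|^2)(\cos4\pi\theta+\cos6\pi\theta),
\qquad e_z=(\cos\alpha_z,\sin\alpha_z).
\]
The function $\alpha_z$ has mean zero and variance
\[
25\big(\tfrac12|z|^2+(1-|z|^2)^2\big)\ge25\cdot\tfrac7{16}.
\]
Its oscillation is at least twice its standard deviation, so it is at least $\frac52\sqrt7>2\pi$. Thus $e_z$ covers the unit circle.

It follows that $p\mapsto\int_0^1\exp(p\cdot e_z)\,d\theta$ is a proper function on $\R^2$ with positive definite Hessian. Its minimizer $p_z$ is unique and depends smoothly on $z$. At the minimizer, $\exp(p_z\cdot e_z)\,e_z$ has mean zero. Let $c_z$ be its primitive with mean zero. This is a closed immersion of rotation index zero.

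Suppose that $c_z\circ g=c_z$ for some $g\in G$. Then $e_z\circ g=e_z$. The speed of $c_z$ is a function of $e_z$, so $g_\theta=1$, and $g$ is a shift by some $a$. The difference $\alpha_z(\cdot+a)-\alpha_z$ is a constant with mean zero, so it vanishes. Comparing Fourier modes gives $a\in\Z$ if $z\ne0$, and $2a,3a\in\Z$ if $z=0$. In both cases $g$ is the identity. Hence $c_z\in Q_0$.

Let $c_z\circ g_z$ be a horizontal section over $\mathbb C$. For $z=e^{2\pi ia}$ we have $c_z=c_1(\cdot+a)$. So $\pi(c_z)$ is constant on the unit circle, and the horizontal section is constant there too. This means that $g_z(0)+a$ does not depend on $a$. The map $z\mapsto g_z(0)\in S^1$ therefore has degree $-1$ on the unit circle. It extends to the disc, which is a contradiction.
\end{proof}

\subsection{Particular choices of the vertical Lagrangian}
Let $k\ne0$. We measure the departure from uniform parametrization by
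\[
\delta(c)=\log\frac{\max|c_\theta|}{\min|c_\theta|}.
\]

\subsubsection{Uniform parametrization}
Along solutions of \eqref{eq:Lcurve} the energy $L^v$ is conserved, and $\partial_t\log\psi_\theta=\xi_z\circ\psi$. The oscillation of $\xi_z$ is at most $\frac12\int|\xi_{zz}|\,dz\le\sqrt{L^v/2}$. Hence every solution satisfies
\[
|\delta(c(t))-\delta(c(0))|\le|t|\sqrt{L^v/2}.
\]
If $r$ is initially constant along the curve, then $\xi$ is constant for all time and $|c_\theta|/l$ does not change. In particular, uniformly parametrized curves stay uniformly parametrized. In \cite{BEGH} this behaviour is produced by a force. Here it follows from Hamilton's principle.

\subsubsection{Matching parametrized boundary data}
One may also give up invariance. The quantities
\[
\phi=\log\psi_\theta-\int_0^1\log\psi_\theta\,d\theta,\qquad
\beta=\int_0^1(\psi-\theta)\,d\theta
\]
are global coordinates on the universal cover of $G$. A change of branch of $\psi_c$ only adds a constant to $\beta$. So
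\[
L=\ell+\frac12\int_0^1\phi_t^2\,d\theta+\frac12\beta_t^2
\]
is well defined on $TQ_k$. Its solutions are the lifts of solutions of $\ell$ for which $\phi$ and $\beta$ are affine in $t$.

Consequently, any solution of $\ell$ on $[0,1]$ lifts to a solution of $L$ that joins arbitrarily prescribed parametrizations $c_0$ and $c_1$ of its endpoints. Since $\delta$ is the oscillation of $\phi$, this lift satisfies
\[
\delta(c(t))\le(1-t)\,\delta(c_0)+t\,\delta(c_1).
\]
The parametrization along the path is therefore never less uniform than the less uniform of the two endpoints.

\end{document}
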